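\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \a {\alpha}
\def \b {\beta}
\def \d {\delta}
\def \e {\varepsilon}
\def \k {\kappa}
\def \l {\lambda}
\def \s {\sigma}
\def \t {\tau}
\def \th {\theta}
\def \O {\Omega}
\def \cD {\mathcal{D}}
\def \cE {\mathcal{E}}
\def \cI {\mathcal{I}}
\def \cN {\mathcal{N}}
\def \cR {\mathcal{R}}
\def \rmin {\underline{\rho}_0}
\def \bu {\bar{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
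\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unconditional flocking in topological models]{Unconditional flocking in multi-dimensional topological models of collective behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that short-range topological communication forces flocking in every dimension, with no hypothesis on the future connectivity of the flock and no smallness of the data. For the Euler alignment system of Shvydkoy and Tadmor on $\T^n$, with a compactly supported kernel and topological exponent $\t \geq 3n$, every classical non-vacuous solution aligns exponentially fast, and the mass of small balls stays bounded from below. The same holds for the agent-based model, at a rate independent of the number of agents. The proof rests on a new a priori estimate for the distance to the nearest point of a random sample of the flock. If the range of communication is instead limited in the topological distance, flocking holds for the original exponent $\t = n$ as well, and even for bounded kernels. This follows from a Poincar\'e inequality whose constant depends neither on the density nor on the dimension.
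\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Starlings adjust their motion to a roughly fixed number of neighbors, however near or far those neighbors happen to be \cite{Bal2008}. Rules of this kind are called topological, and they are believed to be what keeps a flock in one piece when it is stretched. In the Cucker--Smale model \cite{CS2007} cohesion has a different source: all solutions align if the kernel has a fat tail \cite{HL2009}, which is a long-range condition. For short-range rules, the available theorems typically either postulate that the flock stays connected, as in the topological model of Haskovec \cite{Ha2013}, or ask that the coupling be strong compared with the data \cite{MPT2019}. In this paper connectivity is derived from the dynamics.

We consider the Euler alignment system
\begin{equation}\label{e:main}
\left\{
\begin{split}
\rho_t + \nabla \cdot (\rho u) & = 0, \\
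u_t + u \cdot \nabla u &= \int_{\T^n}\phi(x,y)(u(y) - u(x))  \rho(y)\dd y,
\end{split} \right.
\end{equation}
on $\T^n = \R^n / 2\pi \Z^n$, with the kernel of Shvydkoy and Tadmor \cite{ST} in the general form studied by Reynolds and Shvydkoy \cite{RS},
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(|x-y|)}{|x-y|^{n+\a-\t}\, d^{\t}(x,y)}, \qquad d(x,y) = \left(\int_{\O(x,y)} \rho(\xi,t) \dd \xi \right)^{1/n}.
\end{equation}
Here $0<\a<2$ is the order of the singularity, $\t$ is the topological exponent, and $h\geq 0$ is a smooth cutoff with arbitrarily small support. We fix $0<r_1 \leq 1$ and $h_0>0$ such that $h \geq h_0$ on $[0,r_1]$. The open sets $\O(x,y) = \O(y,x)$ are similar copies of one football-shaped domain with tips at $x$ and $y$, see \cite{RS,LRS}. We use two of their properties: for some $c_* \in (0,1]$ and all $\xi \in \O(x,y)$,
\begin{itemize}
\item[(D1)] $(\xi - x)\cdot(\xi - y) < 0$, i.e.\ the domain lies in the ball with diameter $[x,y]$;
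\item[(D2)] $(\xi - y)\cdot (x-y) \geq c_* |\xi - y||x-y|$, i.e.\ it lies in a cone of opening less than $\pi$.
\end{itemize}
We normalize the total mass to be $1$, which only rescales $h$, and write $\bu = \int \rho u \dd x$ for the conserved mean velocity. The following result motivated the model; we quote it in the form given in \cite{RS}.

\begin{theorem}[\cite{ST}]\label{t:ST}
Let $\t \geq n$. If a global classical solution of \eqref{e:main}--\eqref{e:kernel} obeys
\begin{equation}\label{e:connect}
\rho(x,t) \gtrsim (1+t)^{-1},
\end{equation}
then $\|u(t) - \bu\|_\infty \lesssim (\ln t)^{-1/2}$ as $t \to \infty$.
\end{theorem}

In dimension one, \eqref{e:connect} follows from an additional conservation law \cite{ST}, and on the circle even local metric kernels produce alignment \cite{DS}. In higher dimensions that law is lost. Local well-posedness was proved in \cite{RS}. A continuation criterion and two families of global solutions, parallel shear flocks and nearly aligned flocks, were found by Lear, Reynolds and Shvydkoy \cite{LRS}. However, a bound like \eqref{e:connect} has not been available for general data, and later alignment criteria \cite{T2021,S-EA} still assume one. For instance, \cite[Theorem 4.5]{S-EA} treats symmetric local kernels on the torus provided small balls carry mass $\gtrsim t^{-1/2}$.

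Our main result removes the connectivity hypothesis when the topological exponent is large enough, and replaces the logarithmic rate by an exponential one. Set
\[
\rmin = \min \rho_0, \qquad E_0 = \int_{\T^n} \rho_0 |u_0 - \bu|^2 \dd x, \qquad \d = \frac{c_* r_1}{240}.
\]

\begin{theorem}\label{t:main}
Let $n \geq 1$, $0<\a<2$ and $\t \geq 3n$. There are $c,C>0$, depending only on the kernel, with the following property. Every classical solution of \eqref{e:main}--\eqref{e:kernel} on $[0,T)$, $T \leq \infty$, with $\rmin>0$ satisfies
\begin{equation}\label{e:result}
\|u(t) - \bu\|_\infty \leq C \|u_0 - \bu\|_\infty e^{-\l t}, \qquad \min_{x \in \T^n} \int_{B(x,\d)} \rho(y,t) \dd y \geq \l
\end{equation}
for all $t<T$, where
\begin{equation}\label{e:lambda}
\l = c\, \rmin^{\,\t/n - 1} \exp\big(-C\sqrt{E_0}\,\big).
\end{equation}
If $T = \infty$, then $\rho(\cdot + t\bu, t)$ converges exponentially fast, in the Wasserstein distance $W_\infty$, to a probability measure of full support.
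\end{theorem}

Three comments are in order. First, the rate involves no derivatives of the data, and the kernel is fixed before the data are chosen. Second, like Theorem~\ref{t:ST}, this is an a priori statement. We do not claim that all classical solutions are global, but \eqref{e:result} shows that no cavity can open, even at a blowup time. Third, in the range $n \leq \t<3n$ we obtain only partial results (Proposition~\ref{p:low}). Among them is an algebraic rate in Theorem~\ref{t:ST}.

The question of regularity disappears at the level of agents,
\begin{equation}\label{e:agents}
\dot{x}_i = v_i, \qquad \dot{v}_i = \frac1N \sum_{j=1}^N \phi_{ij}(t) (v_j - v_i), \qquad i = 1,\dots,N,
\end{equation}
where the weights $\phi_{ij} = \phi_{ji} \geq 0$ are measurable and locally bounded. The topological distance now counts agents, the two endpoints included:
\[
d_{ij}^n = \frac{2 + \#\{k : x_k \in \O(x_i,x_j)\}}{N}.
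\]
We call a set \emph{$\ell$-connected} if any two of its points are joined by a finite chain in the set with steps of length at most $\ell$.

\begin{theorem}\label{t:agents}
Let $\t \geq 3n$. Consider \eqref{e:agents} on $\T^n$ or on $\R^n$, with
\begin{equation}\label{e:weights}
\phi_{ij} \geq h(|x_i - x_j|)\, |x_i - x_j|^{\t - n - \a}\, d_{ij}^{-\t}.
\end{equation}
On $\R^n$ assume also that $\phi_{ij} \geq h(|x_i - x_j|)$. Suppose that at $t=0$
\begin{itemize}
\item[(i)] every ball $B(x_i,r)$, $r \leq r_1$, contains at least $\rmin r^n N$ agents, for some $\rmin \in (0,1]$;
\item[(ii)] the set of positions, extended periodically to $\R^n$ in the case of the torus, is $\d/2$-connected.
\end{itemize}
Let $\bu = \frac1N \sum v_i$ and $E_0 = \frac1N \sum |v_i(0) - \bu|^2$, and let $\l$ be as in \eqref{e:lambda}. If $N \geq C/\l$, then the set of positions remains $\d$-connected for all time, and
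\[
\max_i |v_i(t) - \bu| \leq C e^{-\l t} \max_i |v_i(0) - \bu| .
\]
\end{theorem}

If agents are counted with a continuous cutoff supported in $\O(x_i,x_j)$, the resulting weights are bounded, continuous and satisfy \eqref{e:weights}, so global solutions exist for all data. Thus a sufficiently numerous flock in open space cannot be torn apart by its initial velocities, although its members ignore everything beyond a fixed short distance. This is false for $\t$ slightly below $2n$, as we show in the Appendix. We do not know where between $2n$ and $3n$ the transition lies.

In the observations of \cite{Bal2008} the range of communication is itself topological. Our last theorem covers this situation, and requires no singularity of the kernel. On the torus, $\O(x,y)$ is built on a shortest segment from $x$ to $y$.

\begin{theorem}\label{t:range}
Let $0<\s\leq 1$, and let $\psi>0$ be bounded and non-increasing, with $\int_0^\infty \psi(r) \dd r = \infty$. Consider a solution of \eqref{e:main} or \eqref{e:agents}, in the sense of Section~\ref{s:prelim}, on $\T^n$ or compactly supported in $\R^n$. Suppose that its kernel is symmetric, non-negative, and
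\[
\phi(x,y) \geq \psi(|x-y|) \quad \text{whenever } \O(x,y) \text{ carries mass at most } \s.
\]
Then the diameter of the support stays below a number $\overline{\cD}$ that depends only on $\s$, $\psi$, the initial diameter and $\|u_0 - \bu\|_\infty$, and
\[
\|u(t) - \bu\|_\infty \leq C \s^{-3/2} \|u_0 - \bu\|_\infty \exp\big(-c\, \s^3 \psi(\overline{\cD})\, t\big),
\]
where $c$ and $C$ are absolute constants and the norms are taken over the support.
\end{theorem}

So the classical fat tail theorem survives when all communication is switched off except between topological neighbors, and vacuum is allowed. On the torus the theorem applies to \eqref{e:kernel} with $h(d(x,y))$ in place of $h(|x-y|)$ for all $0 \leq \t \leq n+\a$, including the exponent $\t = n$ of \cite{ST}. With $\psi$ constant it applies to purely topological kernels. Those were studied in dimension one by Leslie and Peszek \cite{LP}, whose alignment theorem for bounded kernels needs the reciprocal of the kernel to be integrable and so excludes a finite range.

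The proofs of Theorems~\ref{t:main} and \ref{t:agents} are organized around a quantity $G$, essentially
\[
\int \rho(x) \int_0^{r_1} \frac{r^{\t - n - \a + 1}}{\rho(B(x,r))^{\t/n - 1}} \dd r \dd x,
\]
which is large when the flock has thin places. It is finite initially because $\a<2$. If $E$ denotes the energy and $D = -\dot{E}$ its dissipation, we show that
\[
\ddt \sqrt{G} \lesssim \sqrt{D}, \qquad \text{and, for } \t \geq 3n, \qquad E \lesssim (1+G) D.
\]
Hence $\sqrt{G}$ can take over the role that the diameter plays in the argument of Ha and Liu \cite{HL2009}, with the borderline fat tail $1/r$. Bounds of a singular functional by $\sqrt{D}$ are familiar from the study of collisions \cite{CCMP2017,DS}. The new point is to control rarefaction rather than concentration, and to do so without differentiating the topological distance.

Section~\ref{s:prelim} puts both models in a common Lagrangian form. The two inequalities above are proved in Sections~\ref{s:thick} and \ref{s:coerc}. They are applied to the Euler system in Section~\ref{s:euler} and to agents in Section~\ref{s:agents}. Section~\ref{s:range}, which depends only on Section~\ref{s:prelim}, contains the proof of Theorem~\ref{t:range}.

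\section{Preliminaries}\label{s:prelim}

By a \emph{solution} we mean the following. We are given a compact metric space $\cI$ of labels with a probability measure $\mu$ of full support. Positions $X(a,t)$ and velocities $V(a,t)$ are continuous, and $V$ is locally Lipschitz in $t$, uniformly in $a$. For almost every $t$ and all $a \in \cI$,
\begin{equation}\label{e:lagr}
\dot{X}(a) = V(a), \qquad \dot{V}(a) = \int_\cI \phi_{ab}(t) (V(b) - V(a)) \dd\mu(b), \qquad \phi_{ab} = \phi_{ba} \geq 0,
\end{equation}
where the integral may be a principal value at $b=a$. We also require the two usual consequences of symmetry: $\bu = \int V \dd \mu$ is constant, and
\begin{equation}\label{e:energy}
\ddt E = -D, \qquad E = \int |V - \bu|^2 \dd\mu, \qquad D = \iint \phi_{ab} |V(a) - V(b)|^2 \dd\mu(a) \dd\mu(b).
\end{equation}
Both are automatic for bounded weights. For \eqref{e:agents}, $\mu$ is the uniform measure on $\{1,\dots,N\}$. For \eqref{e:main}, $X$ is the flow of $u$, $V = u \circ X$ and $\dd\mu = \rho_0 \dd x$. The classical solutions of Theorem~\ref{t:main} are those of \cite{RS}, with $\rho>0$ and $(u,\rho)$ weakly continuous in time with values in $H^{m+1}\times H^{m+\a}$, $m$ large. They satisfy all of the above, see \cite[Section 2]{ST}.

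We write $\rho = \rho(t)$ for the image of $\mu$ under $X(\cdot,t)$, and $\Sigma = X(\cI,t)$ for its support. Balls $B(x,r)$ are open. We abbreviate $x = X(a)$, $y = X(b)$, and $\int_B \dd\mu$ means integration over the labels with $X(a) \in B$. The diagonal weights $\phi_{aa}$ play no role, and we regard all lower bounds as valid for them.

Let $A(t) = \max_a |V(a,t) - \bu|$, a locally Lipschitz function with $E \leq A^2$. Fix a time at which $A$ is differentiable and \eqref{e:lagr} holds. Choose a label $a$ and a unit vector $e$ with $e \cdot (V(a) - \bu) = A$. The function $e \cdot (V(a,\cdot) - \bu)$ touches $A$ from below, so
\[
\dot{A} = - \int \phi_{ab} \big[ A - e \cdot (V(b) - \bu) \big] \dd\mu(b),
\]
and the bracket is non-negative. Suppose that $\phi_{ab} \geq \nu / \mu(S)$ for all $b$ in some set $S$, and let $V_S$ be the mean of $V$ over $S$. Then $\dot{A} \leq -\nu (A - |V_S - \bu|)$, and hence
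\begin{equation}\label{e:amp}
\ddt A^2 \leq - \nu A^2 + \nu |V_S - \bu|^2.
\end{equation}

In Sections~\ref{s:thick}--\ref{s:agents} we consider the solutions of Theorems~\ref{t:main} and \ref{t:agents}, allowing smaller $\t$ for the Euler system where indicated. Put
\[
p = \t/n, \qquad \k = \t - n - \a, \qquad q = \k + 2.
\]
Constants $c, C$ depend only on $n,\a,\t,h_0,r_1,c_*$. In both models the following bounds hold whenever $0<|x-y|\leq r_1$:
\begin{align}
\phi_{ab} &\geq h_0 |x-y|^\k \rho(B)^{-p} \quad \text{for every Borel set } B \supset \O(x,y) \cup \{x,y\}, \label{e:K1}\\
\phi_{ab} &\geq c\, |x-y|^\k \rho\big(B(x,|x-y|)\big)^{-p}. \label{e:K2}
\end{align}
The first is immediate from the definitions. For the second, (D1) gives
\begin{equation}\label{e:lens}
\O(x,y) \subset \Lambda(x,y) := B(x,|x-y|) \cap B(y,|x-y|).
\end{equation}
In the discrete case the ball $B(x,|x-y|)$ also contains the agent at $x$, so its mass is at least $\frac12 d_{ij}^n$. Nothing else about the kernel will be used, apart from the extra assumption made on $\R^n$.

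\section{A priori estimates on the thickness}\label{s:thick}

Throughout this section $\t>2n$. Then $p>2$ and $q>1$, and for agents, where $\t \geq 3n$, we have $q>2$.

Let $a_0,a_1,a_2,\dots$ be independent random labels with law $\mu$, chosen once and for all. Put
\[
r_j(t) = |X(a_0,t) - X(a_j,t)|, \qquad Z_k(t) = \min\{ r_1^*, r_j(t) : 1 \leq j \leq k\},
\]
where, within this definition and the proof of Lemma~\ref{l:G} only, $r_1^*$ stands for the fixed communication radius $r_1$ of the Introduction. Define
\begin{equation}\label{e:G}
G(t) = \sum_{k=1}^\infty k^{p-2}\, \E\, Z_k(t)^q .
\end{equation}

\begin{proposition}\label{p:thick}
There is a constant $C_1$ such that the function
\begin{equation}\label{e:L}
L(t) = 1 + \sqrt{G(0)} + C_1 \int_0^t \sqrt{D(s)} \dd s
\end{equation}
has the following properties. Initially, $L(0)^2 \leq C \rmin^{\,1-p}$. At any time,
\begin{equation}\label{e:ball}
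\rho(B(x_0,r))^{2-p} \leq C r^{-q} L^2 \qquad \text{for all } x_0 \in \Sigma, \quad 0<r\leq r_1,
\end{equation}
and for every family of points $z_i \in \Sigma$ with mutual distances at least $\d$,
\begin{equation}\label{e:sum}
\sum_i \rho(B(z_i,\d))^{2-p} \leq C L^2 .
\end{equation}
\end{proposition}

The first step is to control the growth of $G$.

\begin{lemma}[Main a priori estimate]\label{l:G}
We have $\sqrt{G(t)} \leq \sqrt{G(0)} + C_1 \int_0^t \sqrt{D(s)} \dd s$.
\end{lemma}

\begin{proof}
For almost every sample, $Z_k^{q/2}$ is locally Lipschitz in time. For agents this holds because $q>2$. For the Euler system it holds because the labels are distinct and distinct characteristics never meet.

Consider a time at which $Z_k^{q/2}$ is differentiable. If $Z_k$ takes one of its extreme values $0$ or $r_1^*$, the derivative vanishes. Otherwise $Z_k = r_j$ for some $j \leq k$. The function $r_j$ is differentiable at this time and touches $Z_k$ from above, so $|\dot{Z}_k| \leq |V(a_0) - V(a_j)|$. In all cases
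\[
\Big| \ddt Z_k^{q/2} \Big| \leq \frac{q}{2} Y_k, \qquad Y_k^2 = \sum_{j=1}^k r_j^\k\, |V(a_0) - V(a_j)|^2\, \mathbf{1}\{ 0<r_j<r_1^*,\ r_j \leq r_i \text{ for all } i \leq k\}.
\]
Given $a_0 = a$ and $a_j = b$, the other $k-1$ points avoid the ball $B(x,|x-y|)$ with probability $(1-m_{ab})^{k-1}$, where $m_{ab} = \rho(B(x,|x-y|))$. Therefore
\[
\E\, Y_k^2 = k \iint_{0<|x-y|<r_1^*} |x-y|^\k |V(a) - V(b)|^2 (1 - m_{ab})^{k-1} \dd\mu(a) \dd\mu(b).
\]
Since $\sum_k k^{p-1}(1-s)^{k-1} \leq C s^{-p}$ for $0<s\leq 1$, the bound \eqref{e:K2} gives
\[
\sum_{k} k^{p-2}\, \E\, Y_k^2 \leq C \iint_{0<|x-y|<r_1^*} \frac{|x-y|^\k}{m_{ab}^p} |V(a) - V(b)|^2 \dd\mu(a) \dd\mu(b) \leq C D.
\]
It remains to apply the Minkowski inequality, in the norm $(\sum_k k^{p-2} \E |\cdot|^2)^{1/2}$, to
\[
Z_k(t)^{q/2} \leq Z_k(0)^{q/2} + \frac{q}{2}\int_0^t Y_k(s) \dd s. \qedhere
\]
\end{proof}

From here on $r_1$ again denotes the communication radius. To see what $G$ measures, condition on $X(a_0) = x$. For all but countably many $r<r_1$, the probability that $Z_k>r$ equals $(1-\rho(B(x,r)))^k$. Hence
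\begin{equation}\label{e:Gamma}
G = \int \Gamma \dd\rho, \qquad \Gamma(x) = q \int_0^{r_1} r^{q-1} g\big(\rho(B(x,r))\big) \dd r, \qquad g(s) = \sum_{k=1}^\infty k^{p-2}(1-s)^k .
\end{equation}
The function $g$ is decreasing, and
\begin{equation}\label{e:g}
g(s) \leq C s^{1-p} \quad \text{for } 0<s\leq 1, \qquad g(s) \geq c s^{1-p} \quad \text{for } 0<s\leq \tfrac12 .
\end{equation}
For the lower bound keep only the terms with $k \leq 1/s$, for which $(1-s)^k \geq \frac14$. The next lemma is an iteration in the manner of De Giorgi.

\begin{lemma}\label{l:DG}
Let $B = B(x_0,r)$ with $x_0 \in \Sigma$ and $r \leq r_1$. If $\rho(B) \leq \frac12$, then
\[
\rho(B)^{2-p} \leq C r^{-q} \int_B \Gamma \dd\rho.
\]
\end{lemma}

\begin{proof}
Let $G_B = \int_B \Gamma \dd\rho$, $R_j = \frac{r}{2}(1+2^{-j})$ and $m_j = \rho(B(x_0,R_j))$. If $x \in B(x_0,R_{j+1})$ and $s \leq 2^{-j-2} r$, then $B(x,s) \subset B(x_0,R_j)$. By \eqref{e:Gamma} and \eqref{e:g}, $\Gamma(x) \geq c\, (2^{-j} r)^q m_j^{1-p}$ at all such $x$. Integrating over $B(x_0,R_{j+1})$ we find
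\[
m_{j+1} \leq C_2\, G_B\, r^{-q}\, 2^{qj}\, m_j^{1+\gamma}, \qquad \gamma = p-2>0.
\]
Suppose that $C_2 G_B r^{-q} m_0^\gamma \leq 2^{-q/\gamma}$. Then $m_j \leq 2^{-qj/\gamma} m_0$ by induction, and so $\rho(B(x_0,r/2)) = 0$. This is impossible because $x_0 \in \Sigma$. The opposite inequality is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:thick}]
Initially $\rho(B(x,r)) \geq c \rmin r^n$ for $x \in \Sigma$ and $r \leq r_1$. Since $q - 1 + n(1-p) = 1-\a$,
\[
G(0) \leq C \rmin^{\,1-p} \int_0^{r_1} r^{1-\a} \dd r \leq C \rmin^{\,1-p}.
\]
As $\rmin \leq 1$, this bounds $L(0)$. By Lemma~\ref{l:G}, $1+G \leq L^2$. Now \eqref{e:ball} follows from Lemma~\ref{l:DG} if the ball has mass at most $\frac12$, and is trivial otherwise. The balls $B(z_i,\d)$ have bounded overlap, so only a bounded number of them have mass above $\frac12$. Summing Lemma~\ref{l:DG} over the others gives \eqref{e:sum}.
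\end{proof}

\section{Coercivity bounds on the dissipation}\label{s:coerc}

Here we need only $\t \geq n$. Fix a time, and choose a maximal family of points $z_i \in \Sigma$ with mutual distances at least $\d$. The balls $B_i = B(z_i,\d)$ cover $\Sigma$. Put
\[
m_i = \rho(B_i), \qquad \cR = \sum_i \frac{1}{m_i}.
\]
One can think of $\cR$ as the total resistance of the flock.

\begin{proposition}\label{p:coerc}
For almost every time at which $\Sigma$ is $\d$-connected and $\diam \Sigma \geq 80 \d$, we have
\begin{equation}\label{e:coerc}
E \leq C \cR D, \qquad \ddt A^2 \leq - \frac{c}{\cR} A^2 + C D.
\end{equation}
\end{proposition}

\begin{remark}
Comparing neighboring balls directly would cost two powers of their mass. It is essential for us to lose only one. We achieve this by comparing both balls with the heaviest piece of the flock nearby, and this is where the topological weight and (D2) are used.
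\end{remark}

\begin{proof}
Let $R = r_1/2$, so that $40\d = c_* R/3$. Let $u_i$ be the mean of $V$ over $B_i$, and let $D_i$ be the part of the integral $D$ in which $x \in B(z_i,R)$. These balls have bounded overlap, so $\sum_i D_i \leq C D$. By \eqref{e:K1}, with $B$ the whole space,
\begin{equation}\label{e:far}
\phi_{ab} \geq c \qquad \text{whenever } \d \leq |x-y| \leq r_1.
\end{equation}

\bigskip
\noindent
{\sc Step 1: a local reference velocity.} Let $M = \rho(B(z_i,R)) \leq 1$. Covering $B(z_i,R)$ by a bounded number of balls of radius $\d$, we find a point $y_i$ such that $S_i = B(z_i,R) \cap B(y_i,\d)$ has mass at least $cM$. Let $w_i$ be the mean of $V$ over $S_i$, and put
\[
Q_i = B(z_i,40\d) \setminus B(y_i,2\d).
\]
If $x \in Q_i$ and $y \in S_i$, then $\d \leq |x-y| \leq r_1$. Moreover, $\O(x,y) \subset B(z_i,R)$ by Lemma~\ref{l:cone} of the Appendix. So \eqref{e:K1} gives $\phi_{ab} \geq c M^{-p} \geq c/M$. Integrating over $S_i$ and using Jensen's inequality, we obtain
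\begin{equation}\label{e:local}
\int_{Q_i} |V - w_i|^2 \dd\mu \leq C D_i .
\end{equation}

\bigskip
\noindent
{\sc Step 2: chaining.} Write $i \sim j$ if $|z_i - z_j| \leq 3\d$, allowing $i=j$. This graph is connected because $\Sigma$ is $\d$-connected, and its degrees are bounded. We claim that for $i \sim j$ there is an index $k = k(i,j)$ such that
\begin{equation}\label{e:k}
B_k \subset Q_i \cap Q_j, \qquad 8\d < |y - z_i| < 33\d \quad \text{for all } y \in B_k.
\end{equation}
Indeed, some point of $\Sigma$ is at distance at least $40\d$ from $z_i$. Following a chain to that point we find, for each $s \in \{10\d, 20\d, 30\d\}$, a point of $\Sigma$ whose distance to $z_i$ lies in $[s,s+\d]$. It belongs to a ball $B_k$, and this ball is contained in the shell $s - 2\d < |y - z_i| < s + 3\d$. The three shells lie in $B(z_i,40\d) \cap B(z_j,40\d)$ and are $5\d$ apart. Each of the balls $B(y_i,2\d)$ and $B(y_j,2\d)$ meets at most one of them, so one shell meets neither. This proves the claim.

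By \eqref{e:local} and \eqref{e:k},
\begin{equation}\label{e:ukw}
m_k |u_k - w_i|^2 \leq C D_i, \qquad m_k |u_k - w_j|^2 \leq C D_j .
\end{equation}
Each index $k$ serves a bounded number of pairs $(i,j)$. Therefore
\[
\sum_{i \sim j} |w_i - w_j| \leq C \sum_{i\sim j} \left( \frac{D_i + D_j}{m_{k(i,j)}} \right)^{1/2} \leq C \sqrt{\cR D}.
\]
It follows that $|w_i - w_1|^2 \leq C \cR D$ for all $i$. Put $i' = k(i,i)$. Using \eqref{e:ukw} once more,
\begin{equation}\label{e:ui}
|u_{i'} - w_1|^2 \leq C \cR D \qquad \text{for all } i.
\end{equation}

\bigskip
\noindent
{\sc Step 3: the energy.} By \eqref{e:k}, the bound \eqref{e:far} applies to all $x \in B_i$ and $y \in B_{i'}$. Hence
\[
\int_{B_i} |V - u_{i'}|^2 \dd\mu \leq \frac{C D_i}{m_{i'}} \leq C \cR D_i .
\]
We sum over $i$ and use \eqref{e:ui} together with $\sum_i m_i \leq C$. The result is
\[
E + |\bu - w_1|^2 = \int |V - w_1|^2 \dd\mu \leq C \cR D.
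\]
This proves the first inequality in \eqref{e:coerc}. It also shows that $|u_{i'} - \bu|^2 \leq C\cR D$ for all $i$.

\bigskip
\noindent
{\sc Step 4: the amplitude.} Let $a$ be the extremal label in \eqref{e:amp}, and choose $i$ with $X(a) \in B_i$. Take for $S$ the set of labels located in $B_{i'}$. Since $m_{i'} \geq 1/\cR$, \eqref{e:far} allows the choice $\nu = c/\cR$. Then \eqref{e:amp} gives
\[
\ddt A^2 \leq - \frac{c}{\cR} A^2 + \frac{c}{\cR} |u_{i'} - \bu|^2 \leq - \frac{c}{\cR} A^2 + CD. \qedhere
\]
\end{proof}

\section{Flocking in the Euler alignment system}\label{s:euler}

We now close the estimates. The argument is the same for both models.

\begin{lemma}\label{l:close}
Let $\t \geq 3n$, and suppose that \eqref{e:coerc} holds for almost every $t \in [0,T)$. Then on this interval
\[
L(t)^2 \leq C \rmin^{\,1-p} \exp\big(C\sqrt{E_0}\,\big), \qquad A(t) \leq C A(0) e^{-\l t},
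\]
with $\l$ as in \eqref{e:lambda}.
\end{lemma}

\begin{proof}
Since $m_i \leq 1$ and $p \geq 3$, we deduce from \eqref{e:sum} that
\begin{equation}\label{e:RL}
\cR \leq \sum_i m_i^{2-p} \leq C L^2 .
\end{equation}
Thus $\sqrt{E} \leq C L \sqrt{D}$. As long as $E>0$, it follows that
\begin{equation}\label{e:HL}
- \ddt \sqrt{E} = \frac{D}{2\sqrt{E}} \geq c\, \frac{\sqrt{D}}{L} = \frac{c}{C_1} \ddt \ln L .
\end{equation}
If $E$ vanishes at some time, then $D=0$ afterwards and $L$ stops growing. In either case
\[
L(t) \leq L(0) \exp\big(C\sqrt{E_0}\,\big),
\]
and the first claim follows from the bound on $L(0)$.

Let $C_3$ be the constant in front of $D$ in the second inequality of \eqref{e:coerc}, and put $W = A^2 + C_3 E$. Then $A^2 \leq W \leq (1+C_3)A^2$, and by \eqref{e:energy},
\begin{equation}\label{e:W}
\ddt W \leq - \frac{c}{\cR} W .
\end{equation}
The second claim now follows from \eqref{e:RL} and the first claim.
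\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a non-vacuous solution $\Sigma = \T^n$ at all times. So Proposition~\ref{p:coerc} applies, and Lemma~\ref{l:close} gives the first bound in \eqref{e:result}. By \eqref{e:ball},
\[
\rho(B(x,\d))^{-1} \leq \rho(B(x,\d))^{2-p} \leq C L^2,
\]
which gives the second one if the constant $c$ in \eqref{e:lambda} is small enough.

Let $T=\infty$. Then $X(a,t) - t\bu$ converges to a limit $X_\infty(a)$, with error at most $C A(0) \l^{-1} e^{-\l t}$ uniformly in $a$. This is the stated convergence in $W_\infty$, the limit being the image of $\mu$ under $X_\infty$. By \eqref{e:ball}, balls of any fixed radius have mass bounded from below uniformly in time. Hence the limit has full support.
\end{proof}

For smaller exponents the same estimates give the following.

\begin{proposition}\label{p:low}
Consider a classical non-vacuous solution of \eqref{e:main}--\eqref{e:kernel}, and let $\th(t) = \min_x \rho(B(x,\d))$.
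\begin{itemize}
\item[(i)] If $\t \geq n$, then $A(t) \leq C A(0) \exp\big( - c \int_0^t \th(s) \dd s \big)$. In particular, under \eqref{e:connect} the velocity aligns at an algebraic rate.
\item[(ii)] If $\t>2n$, then $\th(t) \geq c\, \big(\rmin^{\,1-p} + E_0 t\big)^{-1/(p-2)}$.
\item[(iii)] If $2n<\t<3n$ and $E_0$ is below a threshold that depends only on $\rmin$ and the kernel, then $\th$ is bounded from below, and alignment is exponential.
\end{itemize}
\end{proposition}

\begin{proof}
On the torus the number of balls $B_i$ is bounded, so $\cR \leq C/\th$, and (i) follows from \eqref{e:W}. Part (ii) follows from \eqref{e:ball} and $\int_0^t \sqrt{D} \leq \sqrt{E_0 t}$. For (iii), \eqref{e:ball} gives $\cR \leq C L^{2\b}$ with $\b = 1/(p-2)$. The computation \eqref{e:HL} then yields
\[
\int_{L(0)}^{L(t)} s^{-\b} \dd s \leq C\sqrt{E_0}.
\]
If $\sqrt{E_0} \leq c L(0)^{1-\b}$ with $c$ small, this forces $L(t) \leq 2L(0)$. Since $\b>1$ and $L(0)^2 \leq C\rmin^{\,1-p}$, the condition holds once $E_0$ is small in terms of $\rmin$.
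\end{proof}

\section{Flocking in the agent-based system}\label{s:agents}

A finite set of agents could in principle become disconnected, and we have to rule this out. Let $\widetilde{\Sigma}(t) \subset \R^n$ be the set of positions, extended periodically in the case of the torus. Let $\ell(t)$ be the least number such that $\widetilde{\Sigma}(t)$ is $\ell(t)$-connected. The minimum exists because only finitely many distinct distances lie below any given bound. The function $\ell$ is locally Lipschitz, since each distance changes at a rate of at most $2A$.

\begin{lemma}\label{l:bottleneck}
For almost every $t$ with $\ell(t) \leq \d$ we have $\big| \ddt \ell^{q/2} \big| \leq C N^{1-p/2} \sqrt{D}$.
\end{lemma}

\begin{proof}
The derivative vanishes almost everywhere on the set where $\ell=0$, so let $\ell>0$. The graph on $\widetilde{\Sigma}$ with edges of length $\leq \ell$ is connected, while the graph with edges of length $<\ell$ is not. So some pair $x,y \in \widetilde{\Sigma}$ with $|x-y| = \ell$ joins two different components of the latter graph. By \eqref{e:lens}, a point of $\widetilde{\Sigma}$ in $\O(x,y)$ would be closer than $\ell$ to both $x$ and $y$. Hence there is no such point. If $i$ and $j$ are the agents at $x$ and $y$, then $d_{ij}^n = 2/N$, and by \eqref{e:weights}
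\[
D \geq N^{-2} \phi_{ij} |v_i - v_j|^2 \geq c N^{p-2} \ell^\k |v_i - v_j|^2 .
\]
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Applying this to $\ell$ and each of the countably many distances in $\widetilde{\Sigma}$, we get $|\dot{\ell}| \leq |v_i - v_j|$ for almost every $t$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:agents}]
Let $[0,T)$ be the maximal interval on which $\ell<\d$. We check that \eqref{e:coerc} holds there. The set $\Sigma$ is $\d$-connected, so Proposition~\ref{p:coerc} applies whenever $\diam \Sigma \geq 80\d$.

On the torus this is always so. Indeed, a chain in $\widetilde{\Sigma}$ from $x$ to a different periodic copy of $x$ contains a point whose distance to $x$ lies in $[80\d,81\d]$, and $81\d<\pi$. On $\R^n$, if $\diam \Sigma < 80\d \leq r_1$, then all the weights are at least $h_0$. In this case $D \geq 2h_0 E$, and \eqref{e:amp} holds with $S = \cI$, $V_S = \bu$ and $\nu = h_0$. Since $\cR \geq 1$, we obtain \eqref{e:coerc} again.

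Lemma~\ref{l:close} now gives the decay of $A$ on $[0,T)$, together with $\int_0^T \sqrt{D} \leq C \l^{-1/2}$. Since $p \geq 3$, Lemma~\ref{l:bottleneck} shows that
\[
\ell(t)^{q/2} \leq (\d/2)^{q/2} + C (N\l)^{-1/2}, \qquad t<T.
\]
If $N\l$ exceeds a large enough constant, then $\ell \leq \frac34 \d$ on $[0,T)$. By continuity, $T = \infty$.
\end{proof}

\section{Communication of short topological range}\label{s:range}

In this section constants are absolute. We fix a time and call two labels $a,b$ \emph{neighbors} if the lens \eqref{e:lens} satisfies $\rho(\Lambda(x,y)) \leq \s$. By \eqref{e:lens}, which holds on the torus at all distances, neighbors also satisfy $\rho(\O(x,y)) \leq \s$. Let $\cN \subset \cI \times \cI$ be the set of pairs of neighbors, and put
\[
\cE(f) = \iint_{\cN} |f(a) - f(b)|^2 \dd\mu(a) \dd\mu(b).
\]

\begin{proposition}\label{p:universal}
For every $f \in L^2(\mu)$ with mean $\bar{f}$,
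\[
\int |f - \bar{f}|^2 \dd\mu \leq C_0\, \s^{-3}\, \cE(f), \qquad C_0 = 1080.
\]
\end{proposition}

\begin{remark}
The power $\s^{-3}$ is optimal: for the uniform measure on a unit segment and $f(x) = x$ we have $\cE(f) \leq \frac23 \s^3$. For $N$ points and $\s = K/N$, the proposition says that the graph joining two points whenever their lens contains at most $K$ others has algebraic connectivity at least $cK^3/N^2$, whatever the configuration. For $K=0$ this is the relative neighborhood graph, whose connectedness is classical \cite{Tou}. Connectivity properties of the related higher order Gabriel graphs are studied in \cite{Bose}.
\end{remark}

The proof uses a lower bound on the number of links across an arbitrary cut. The exchangeability argument in it is the sampling lemma of computational geometry, see \cite{ClSh,GW}. Let $\Lambda_{ab}$ denote the set of labels located in $\Lambda(X(a),X(b))$.

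\begin{lemma}\label{l:cut}
Let $P,Q \subset \cI$ have measure at least $\e>0$. Then the set $H$ of pairs $(a,b) \in P \times Q$ with $\mu(\Lambda_{ab} \cap (P \cup Q)) \leq 4\e$ satisfies $(\mu\otimes\mu)(H) \geq \e^2/2$.
\end{lemma}

\begin{proof}
Let $k = \lfloor \mu(P)/\e \rfloor$ and $l = \lfloor \mu(Q)/\e \rfloor$. Draw independently $a_1,\dots,a_k$ from $P$ and $b_1,\dots,b_l$ from $Q$, according to the normalized restrictions of $\mu$. Let $(a,b)$ be the pair $(a_i,b_j)$ that minimizes $|X(a_i) - X(b_j)|$, with ties broken lexicographically.

Draw one more label $a_{k+1}$ from $P$. If $a_{k+1} \in \Lambda_{ab}$, then $X(a_{k+1})$ is strictly closer to the set $\{X(b_1),\dots,X(b_l)\}$ than each of $X(a_1),\dots,X(a_k)$. By symmetry this has probability at most $1/(k+1)$. Hence
\[
\E\, \mu(\Lambda_{ab} \cap P) \leq \frac{\mu(P)}{k+1} \leq \e,
\]
and the same holds for $Q$. By Markov's inequality, $(a,b) \in H$ with probability at least $\frac12$. On the other hand, the probability that at least one of the $kl$ pairs lies in $H$ is at most
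\[
kl\, \frac{(\mu\otimes\mu)(H)}{\mu(P)\mu(Q)} \leq \e^{-2} (\mu\otimes\mu)(H). \qedhere
\]
\end{proof}

We also note that every label has many neighbors:
\begin{equation}\label{e:degree}
\mu\{ b : (a,b) \in \cN \} \geq \s \qquad \text{for all } a.
\end{equation}
To see this, take the smallest closed ball around $X(a)$ of mass at least $\s$. The open ball of the same radius has mass at most $\s$, and it contains $\Lambda(X(a),y)$ for every $y$ in the closed ball.

\begin{proof}[Proof of Proposition~\ref{p:universal}]
It suffices to consider scalar $f$. Let $M = \lceil 5/\s \rceil \leq 6/\s$ and $\e = 1/M$. Choose quantiles $s_1 \leq \dots \leq s_{M-1}$ with $\mu\{f<s_k\} \leq k\e \leq \mu\{f \leq s_k\}$.

For $1 \leq k \leq M-2$ the sets $P_k = \{f \leq s_k\}$ and $Q_k = \{f \geq s_{k+1}\}$ have measure at least $\e$, and the complement of their union has measure at most $\e$. Since $5\e \leq \s$, Lemma~\ref{l:cut} shows that $\cN \cap (P_k \times Q_k)$ has measure at least $\e^2/2$. Moreover,
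\[
\sum_k (s_{k+1} - s_k)^2\, \mathbf{1}_{P_k}(a) \mathbf{1}_{Q_k}(b) \leq |f(a) - f(b)|^2 .
\]
Integrating over $\cN$ and using the Cauchy--Schwarz inequality, we obtain
\[
(s_{M-1} - s_1)^2 \leq M \sum_k (s_{k+1} - s_k)^2 \leq 2M^3 \cE(f).
\]

It remains to estimate the tails. By \eqref{e:degree}, the neighbors $b$ of any given label with $f(b) \leq s_{M-1}$ form a set of measure at least $\s - \e \geq 4\e$. Hence $4\e \int (f - s_{M-1})_+^2 \dd\mu \leq \cE(f)$, and the same bound holds for $(s_1 - f)_+$. Altogether,
\[
\int |f - s_1|^2 \dd\mu \leq 2 (s_{M-1} - s_1)^2 + 2\int \dist\big(f,[s_1,s_{M-1}]\big)^2 \dd\mu \leq (4M^3 + M)\, \cE(f).
\]
The left side is at least the variance of $f$, and $4M^3 + M \leq 5M^3 \leq C_0 \s^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
Let $\cD(t) = \diam \Sigma(t)$. Neighbors communicate with strength at least $\psi(\cD)$, so Proposition~\ref{p:universal} gives
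\[
D \geq C_0^{-1} \s^3 \psi(\cD) E .
\]
In \eqref{e:amp} take for $S$ the set of neighbors of the extremal label. By \eqref{e:degree} we may choose $\nu = \s\psi(\cD)$, and $|V_S - \bu|^2 \leq E/\s$. Thus $\ddt A^2 \leq \psi(\cD)(E - \s A^2)$. For $W = A^2 + 2C_0\s^{-3} E$ we obtain
\begin{equation}\label{e:W2}
\ddt W \leq - \psi(\cD) (\s A^2 + E) \leq - \frac{\s^3}{2C_0} \psi(\cD) W .
\end{equation}
Since $\dot{\cD} \leq 2A \leq 2\sqrt{W}$, the Ha--Liu functional
\[
\sqrt{W} + \frac{\s^3}{8C_0} \int_0^{\cD} \psi(r) \dd r
\]
is non-increasing. The integral of $\psi$ diverges and $W(0) \leq C\s^{-3}A(0)^2$, so $\cD$ stays below a number $\overline{\cD}$ of the stated kind. Inserting this bound in \eqref{e:W2} completes the proof.
\end{proof}

\section{Appendix: a geometric lemma and a flock that splits}

The following fact was used in Section~\ref{s:coerc}. It is a form of the geometric observation for which conical tips were introduced in \cite{ST}.

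\begin{lemma}\label{l:cone}
If $|x - z| \leq c_* R/3$ and $|y - z|<R$, then $\O(x,y) \subset B(z,R)$.
\end{lemma}

\begin{proof}
Take $z=0$ and $\xi \in \O(x,y)$. If $|x-y| \leq 2R/3$, then $|\xi| < |x| + |x-y| \leq R$ by \eqref{e:lens}. Otherwise $2|x| \leq c_*|x-y|$. Put $\zeta = \xi - y$. Condition (D1) reads $|\zeta|^2 < \zeta\cdot(x-y)$. Together with (D2) it gives
\[
|\xi|^2 - |y|^2 = |\zeta|^2 - 2\zeta\cdot(x-y) + 2\zeta\cdot x \leq |\zeta| \big( 2|x| - c_*|x-y| \big) \leq 0. \qedhere
\]
\end{proof}

Finally, we show that the threshold $3n$ in Theorem~\ref{t:agents} cannot be replaced by a number below $2n$. The example lives on a line and uses the one-dimensional conservation law of \cite{ST} in Lagrangian form, as in \cite{LP}.

\begin{proposition}\label{p:split}
Let $n \geq 2$ and $n+\a \leq \t<2n$, and suppose that $\O(x,y)$ contains the open segment $(x,y)$. Consider \eqref{e:agents} on $\R^n$ with
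\[
\phi_{ij} = h(|x_i - x_j|) \big( 1 + |x_i - x_j|^\k d_{ij}^{-\t} \big).
\]
For every even $N$ there is a solution that does not align, although it satisfies {\rm (i)} and {\rm (ii)} of Theorem~\ref{t:agents} with $\rmin = 1$, and its energy is bounded independently of $N$.
\end{proposition}

\begin{proof}
Place the agents on a line, with
\[
x_i(0) = \frac{\e i}{N}, \qquad v_i(0) = \frac{U}{N}\Big( i - \frac{N+1}{2} \Big).
\]
Then $\bu = 0$ and $E_0 \leq U^2$, and (i) and (ii) hold if $\e \leq \d/2$. As long as the order is preserved, $d_{ij}^n = (|i-j|+1)/N$. Define
\[
\Phi_k(z) = \int_0^z h(|s|) \left( 1 + |s|^\k \Big( \frac{N}{k+1} \Big)^p \right) \dd s,
\]
and let $x_i(t)$ solve the globally Lipschitz system
\[
\dot{x}_i = w_i - \frac1N \sum_j \Phi_{|i-j|}(x_i - x_j).
\]
The constants $w_i$ are chosen to match the initial velocities. If $\e$ is small enough, then $w_1<\dots<w_N$.

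Suppose that the order is first lost at a time when $x_i = x_{i+1}$. At that time
\[
\dot{x}_{i+1} - \dot{x}_i = w_{i+1} - w_i + \frac1N \sum_{j \neq i,i+1} \big[ \Phi_{|i-j|}(x_i - x_j) - \Phi_{|i+1-j|}(x_i - x_j) \big].
\]
Each bracket is non-negative, because $\Phi_k$ is odd and $\Phi_k(z)$ is non-increasing in $k$ for $z \geq 0$. So $\dot{x}_{i+1} - \dot{x}_i>0$, a contradiction. Thus the order is preserved, and differentiating in time shows that $x_i$ and $v_i = \dot{x}_i$ solve \eqref{e:agents}.

The momentum $P = \frac1N \sum_{i>N/2} v_i$ of the right half starts at $U/8$. Interactions within that half cancel, and at most $k$ pairs with $j \leq N/2<i$ have $i-j = k$. Therefore
\[
P(t) \geq \frac{U}{8} - \frac{1}{N^2} \sum_{k=1}^{N-1} k \sup \Phi_k \geq \frac{U}{8} - C N^{p-2} \sum_{k=1}^{N-1} k^{1-p} \geq \frac{U}{8} - C',
\]
where $C'$ does not depend on $N$ because $p<2$. If $U>8C'$, then $P$ stays bounded away from zero, and the flock does not align.
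\end{proof}

\end{document}
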